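# Relaxation of the Anzellotti pairing and of its total variation for divergence-measure fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crasta and De Cicco identified the pairing $(b(\cdot,u),Du)$ with the weak\* relaxation of $\int\varphi\,b(x,u)\cdot\nabla u$ when $\operatorname{div}_xb$ is dominated by an $L^N$ function. We compute the weak\* and $L^1$ relaxations when $\operatorname{div}_xb$ is a measure and, for competitors with values in a compact interval, determine exactly when they equal the pairing. We then study $\int|b(x,u)\cdot\nabla u|$ and construct an explicit $L^1$-lower semicontinuous extension to $BV$ in every dimension. In the plane, this extension is the relaxed functional for every bounded divergence-measure field $b=A(x)$. For $N\ge3$ this fails even for divergence-free fields, which disproves a conjecture of Crasta, De Cicco and Malusa.

## 1. Introduction

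### 1.1. Setting

Let $\Omega\subset\mathbb R^N$ be bounded and open. Put $\mathcal H=\mathcal H^{N-1}$ and
$$X=BV(\Omega)\cap L^\infty(\Omega),\qquad Y=W^{1,1}(\Omega)\cap L^\infty(\Omega).$$
For $u\in X$, let $u^-\le u^+$ be the approximate lower and upper limits. Let $S_u=\{u^-<u^+\}$, and let $\tilde u=u^\pm$ outside $S_u$. The set $S_u$ is countably $\mathcal H$-rectifiable, and it is $\mathcal H$-null if $u\in Y$.

Throughout, $b:\Omega\times\mathbb R\to\mathbb R^N$ is a Borel field, $b_t=b(\cdot,t)$, and the following hold.

* **(H1)** $b(x,\cdot)$ is continuous for a.e. $x$, and $b$ is bounded on $\Omega\times[-M,M]$ for every $M$.
* **(H2)** $\operatorname{div}b_t=f(\cdot,t)\sigma$ for a.e. $t$. Here $\sigma$ is a finite positive measure on $\Omega$, and $f$ is a Borel function with $\int_\Omega\int_{-M}^M|f|\,dt\,d\sigma<\infty$ for every $M$.

If $|\operatorname{div}b_t|\le\sigma$ for all $t$, then (H2) holds with $|f|\le1$. Set
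$$\mathbf B(x,s)=\int_0^sb(x,t)\,dt,\qquad G(x,s)=\int_0^sf(x,t)\,dt,\qquad G_u=\tfrac12\big[G(\cdot,u^+)+G(\cdot,u^-)\big].$$
The pairing of [CD2] is
$$(b(\cdot,u),Du)=\operatorname{div}[\mathbf B(\cdot,u)]-G_u\,\sigma,\qquad u\in X.\tag{1}$$
For $b=A(x)$ it is the pairing $(A,Du)$ of Anzellotti [An] and Chen–Frid [CF].

For $\varphi\in C_c^1(\Omega)$ and $v\in Y$ we consider the two model functionals of [CD3]:
$$F_\varphi(v)=\int_\Omega\varphi\,b(x,v)\cdot\nabla v\,dx,\qquad \mathcal F(v)=\int_\Omega|b(x,v)\cdot\nabla v|\,dx.$$
Since $F_\varphi$ only sees a neighbourhood of $\operatorname{supp}\varphi$, the local setting of [CD3] reduces to ours by shrinking $\Omega$.

### 1.2. Previous results

The main theorem of Crasta and De Cicco [CD3, Theorem 7.1] assumes that $b$ is uniformly Lipschitz in $t$ and that $|\operatorname{div}b_t|\le\sigma$. It identifies $\int\varphi\,d(b(\cdot,u),Du)$ with the weak\* relaxation of $F_\varphi$ if $\sigma\in L^N_{\rm loc}$, and with the $L^1$ relaxation if $\sigma\in L^\infty_{\rm loc}$. (A growth restriction on $b$ is also needed; see Remark 4.)

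Crasta, De Cicco and Malusa [CDM] allow $\sigma$ to be a measure. They introduce the family of pairings
$$\operatorname{div}[\mathbf B(\cdot,u)]-G(\cdot,u^\lambda)\sigma,\qquad u^-\le u^\lambda\le u^+.\tag{2}$$
They prove semicontinuity and relaxation results along $L^1$-convergent sequences whose precise values are suitably controlled. Neither $L^1$ nor weak\* convergence provides this control.

In [CDM, Section 9] they conjecture that an analogous relaxation result holds for $\mathcal F$, the relaxed functional being the total variation of a distinguished pairing $(b(\cdot,u),Du)_V$. As they observe, the $L^1$ relaxation for $b=A(x)$ with $A\in BV$ is known from Amar, De Cicco and Fusco [ADF]. The $L^1$-lower semicontinuity of $\mathcal F$ on Sobolev functions, for integrable divergence, is due to De Cicco and Leoni [DL].

### 1.3. New results

Write $v_n\xrightarrow{1}u$ for convergence in $L^1(\Omega)$. Write $v_n\xrightarrow{*}u$ for weak\* convergence in $BV$, that is, $L^1$ convergence with bounded total variations. For $\tau\in\{1,*\}$, a closed interval $I\subseteq\mathbb R$ and an $I$-valued $u\in X$, define
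$$\overline F^{\,\tau}_{\varphi,I}(u)=\inf\Big\{\liminf_nF_\varphi(v_n):\ v_n\in Y\text{ is $I$-valued},\ v_n\xrightarrow{\tau}u\Big\}.$$
The relaxations of [CD3] correspond to $I=\mathbb R$.

Let $\sigma_1$ be the singular part of $\sigma$ with respect to Lebesgue measure, and let
$$\sigma_*=\sigma\llcorner\Theta,\qquad\Theta=\Big\{x:\limsup_{r\to0}r^{1-N}\sigma(B_r(x))>0\Big\}.$$
By [AFP, Theorem 2.56], $\Theta$ is a countable union of sets of finite $\mathcal H$-measure, and $\sigma-\sigma_*$ vanishes on all sets of finite $\mathcal H$-measure. Define
$$R^\tau_{\varphi,I}(u)=\int_\Omega\varphi\,d(b(\cdot,u),Du)-\int_\Omega\sup_{s\in I}\ \varphi(x)\big[G(x,s)-G_u(x)\big]\,d\sigma_\tau(x).$$

**Theorem A.** *Assume (H1) and (H2), and let $\tau\in\{1,*\}$.*

*(a) If $I$ is compact, then $\overline F^{\,\tau}_{\varphi,I}=R^\tau_{\varphi,I}$.*

*(b) Either $\overline F^{\,\tau}_{\varphi,\mathbb R}=R^\tau_{\varphi,\mathbb R}$ on all of $X$, or $\overline F^{\,\tau}_{\varphi,\mathbb R}\equiv-\infty$.*

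*(c) The identity $\overline F^{\,\tau}_{\varphi,I}(u)=\int\varphi\,d(b(\cdot,u),Du)$ holds for all $\varphi$, all compact $I$ and all $I$-valued $u\in X$ if and only if, for a.e. $t$, the measure $\operatorname{div}b_t$*

* *vanishes on sets of finite $\mathcal H$-measure, when $\tau=*$;*
* *belongs to $L^1(\Omega)$, when $\tau=1$.*

*(d) Suppose that $b$ is bounded, $|f|\le1$, and*
$$r^{1-N}\sigma(B_r(x))\to0\quad\text{as $r\to0$, locally uniformly in }\Omega.\tag{3}$$
*Then $\overline F^{\,*}_{\varphi,\mathbb R}(u)=\int\varphi\,d(b(\cdot,u),Du)$ for all $\varphi$ and $u$. If $b=A(x)$ and $\operatorname{div}A=\sigma$, then (3) is also necessary for this conclusion.*

By Hölder's inequality, (3) holds if $\sigma\in L^N_{\rm loc}$. It also holds for some singular measures, such as $\operatorname{div}(c(x_1)e_1)$ with $c$ the Cantor function.

We turn to $\mathcal F$. Let $\mathcal{DM}$ be the space of bounded fields on $\Omega$ whose divergence is a finite measure, and let $\operatorname{Tr}^\pm$ denote their two normal traces (see Section 2). For $A\in\mathcal{DM}$, a set $E$ of finite perimeter in $\Omega$, and $u\in X$, put
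$$P_A(E)=\int_{\partial^*E}\min_\pm|\operatorname{Tr}^\pm(A,\partial^*E)|\,d\mathcal H,\qquad V_b(u)=\int_{\mathbb R}P_{b_t}(\{u>t\})\,dt.$$
Reduced boundaries are always taken inside $\Omega$. For $b=A(x)$, Lemma 1 below gives
$$V_A(u)=|(A,Du)|(\Omega\setminus S_u)+\int_{S_u}(u^+-u^-)\min_\pm|\operatorname{Tr}^\pm(A,S_u)|\,d\mathcal H.$$
This is the total variation of the pairing (2) in which $u^\lambda\in\{u^-,u^+\}$ selects the trace of smaller modulus. If $|\operatorname{div}A|(S_u)=0$, it is simply $|(A,Du)|(\Omega)$.

**Theorem B.** *Assume (H1) and (H2). Then $V_b=\mathcal F$ on $Y$, and $V_b$ is lower semicontinuous on $X$ with respect to $L^1$ convergence.*

No $BV$ bound, $L^\infty$ bound or control of precise values is required along the sequence.

**Theorem C.** *Let $N=2$ and $b(x,t)=g(t)A(x)$, with $A\in\mathcal{DM}$ and $g$ continuous. Then for every $u\in X$,*
$$\inf\Big\{\liminf_n\mathcal F(v_n):v_n\in Y,\ v_n\to u\text{ in }L^1\Big\}=V_b(u).$$
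*The infimum is attained by a sequence with $\|v_n\|_\infty\le\|u\|_\infty$ and*
$$u^-\le\liminf_n\tilde v_n\le\limsup_n\tilde v_n\le u^+\qquad\mathcal H^1\text{-a.e.}\tag{4}$$

The dimension, the topology and the form of $b$ all matter in Theorem C.

**Theorem D.** *Let $\Omega=(-1,1)^N$ and $u=\chi_{\{x_N>0\}}$, and let $(v_n)$ denote sequences in $Y$.*

*(a) If $N\ge3$, there is a bounded divergence-free field $b=A(x)$ with $(A,Du)=0$ such that $\liminf_n\mathcal F(v_n)\ge2^{N-1}$ whenever $v_n\xrightarrow{1}u$.*

*(b) If $N=2$, there is a bounded divergence-free field $b=A(x)$ with $(A,Du)=0$ such that $\liminf_n\mathcal F(v_n)\ge2$ whenever $v_n\xrightarrow{*}u$.*

*(c) If $N=2$, there is a field $b$ satisfying (H1) and (H2) with $V_b(u)=0$ such that $\liminf_n\mathcal F(v_n)\ge1/2$ whenever $v_n\xrightarrow{1}u$.*

For divergence-free fields all the pairings (2) coincide. Thus Theorem D(a) disproves the conjecture of [CDM] for $N\ge3$. It does so already for the linear pairing, and for every notion of convergence that implies $L^1$ convergence. Theorem C shows that in the plane a result of the conjectured kind holds for every $A\in\mathcal{DM}$. Outside the setting of Theorem C we obtain only the lower bound $V_b$ for the relaxation of $\mathcal F$.

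## 2. Preliminaries

We use standard $BV$ theory from [AFP] and the following facts about $A\in\mathcal{DM}$; see [CF], [ACM, Section 3] and [CD1].

**(D1)** We have $|\operatorname{div}A|\ll\mathcal H$. On an oriented countably $\mathcal H$-rectifiable set $\Sigma\subset\Omega$, the field has normal traces $a^\pm=\operatorname{Tr}^\pm(A,\Sigma)$, with $a^+$ taken on the side to which the normal points. They are linear in $A$, bounded by $\|A\|_\infty$, and satisfy
$$\operatorname{div}A\llcorner\Sigma=(a^+-a^-)\,\mathcal H\llcorner\Sigma.$$
The traces on two such sets agree $\mathcal H$-a.e. on the part of the intersection where the normals agree. Reversing the normal replaces $(a^+,a^-)$ by $(-a^-,-a^+)$.

**(D2)** Let $E$ have finite perimeter in $\Omega$, and orient $\partial^*E$ by the inner normal. Let $E^1$ and $E^0$ be the sets of points of density $1$ and $0$. Then
$$\operatorname{div}(\chi_EA)=\chi_{E^1}\operatorname{div}A+a^+\mathcal H\llcorner\partial^*E=\chi_{\Omega\setminus E^0}\operatorname{div}A+a^-\mathcal H\llcorner\partial^*E.$$

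**(D3)** If $w\in X$, then $wA\in\mathcal{DM}$. Its traces on $\Sigma$ are those of $A$ multiplied by the corresponding one-sided traces of $w$.

We may restrict $\sigma$ to $\{x:\int|f(x,t)|\,dt>0\}$ without changing $G\sigma$ or $R^\tau_{\varphi,I}$. By (D1) and Fubini's theorem, we may therefore assume $\sigma\ll\mathcal H$.

The next lemma is a version of known coarea formulas [CD1, CD3, CDM]. We include a proof because (H2) is weaker than the hypotheses used there.

**Lemma 1.** *Let $u\in X$, $E_t=\{u>t\}$, and $\mu_t^\pm=\operatorname{Tr}^\pm(b_t,\partial^*E_t)\,\mathcal H\llcorner\partial^*E_t$.*

*(i) We have $(b(\cdot,u),Du)=\int_{\mathbb R}\frac12(\mu_t^++\mu_t^-)\,dt$. In particular, the pairing is a finite measure, absolutely continuous with respect to $|Du|$.*

*(ii) The function $t\mapsto P_{b_t}(E_t)$ is measurable, and*
$$V_b(u)=|(b(\cdot,u),Du)|(\Omega\setminus S_u)+\int_{\mathbb R}\int_{\{u^-<t<u^+\}}\min_\pm|\operatorname{Tr}^\pm(b_t,S_u)|\,d\mathcal H\,dt.$$

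*(iii) If $u\in Y$, then $(b(\cdot,u),Du)=b(x,u)\cdot\nabla u\,dx$ and $V_b(u)=\mathcal F(u)$.*

*Proof.* (i) We have
$$\{u^->t\}\subset E_t^1\subset\{u^-\ge t\},\qquad\{u^+>t\}\subset\Omega\setminus E_t^0\subset\{u^+\ge t\}.$$
Also $\sigma(\{u^\pm=t\})=0$ for all but countably many $t$. Hence (D2) gives, for a.e. $t$,
$$\mu_t^\pm=\operatorname{div}(\chi_{E_t}b_t)-\chi_{\{u^\mp>t\}}f(\cdot,t)\sigma.\tag{5}$$
For $t<0$, subtract $\operatorname{div}b_t-f(\cdot,t)\sigma=0$ from the right side. Integration in $t$ then yields
$$\int_{\mathbb R}\mu_t^\pm\,dt=\operatorname{div}[\mathbf B(\cdot,u)]-G(\cdot,u^\mp)\sigma.$$
Since $|\mu_t^\pm|\le C|D\chi_{E_t}|$, the coarea formula gives (i).

(ii) By (5), the maps $t\mapsto\mu_t^\pm$ are weakly\* measurable. The identity
$$\min(|\alpha|,|\beta|)=|\alpha|+|\beta|-\tfrac12|\alpha+\beta|-\tfrac12|\alpha-\beta|$$
expresses $P_{b_t}(E_t)$ through total variation norms, so this function is measurable.

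By (5), $\mu_t^+$ and $\mu_t^-$ have the same restriction $\mu_t$ to $\Omega\setminus S_u$. It is concentrated on $\partial^*E_t\setminus S_u\subset\{\tilde u=t\}$. Put $\mu=\int\mu_t\,dt$, and choose a Borel function $e$ with values $\pm1$ such that $e\mu=|\mu|$. For $0\le\phi\in C_c(\Omega)$ and Borel $T\subset\mathbb R$,
$$\int_T\int\phi e\,d\mu_t\,dt=\int_{\{\tilde u\in T\}}\phi\,d|\mu|\ge0.$$
Using a countable dense family of $\phi$, we get $e\mu_t=|\mu_t|$ for a.e. $t$. Thus $|\mu|=\int|\mu_t|\,dt$, which gives the first term in (ii).

For a.e. $t$ we also have $\mathcal H(S_u\cap\{u^\pm=t\})=0$. Then $\partial^*E_t\cap S_u=\{u^-<t<u^+\}$ up to an $\mathcal H$-null set, and the locality of traces gives the second term.

(iii) First let $u$ be smooth near the support of a test function $\phi$. Let $h_\varepsilon$ be a mollification of the Heaviside function. Test (H2) with $\phi\,[h_\varepsilon(u-t)-h_\varepsilon(-t)]$, integrate in $t$, and let $\varepsilon\to0$. By (H1),
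$$\int\phi\,b(x,u)\cdot\nabla u\,dx=-\int\mathbf B(x,u)\cdot\nabla\phi\,dx-\int\phi\,G(x,\tilde u)\,d\sigma.$$
This extends to $u\in Y$, because the mollifications of $u$ are uniformly bounded and converge to $\tilde u$ in $W^{1,1}_{\rm loc}$ and $\mathcal H$-a.e. The equality $V_b(u)=\mathcal F(u)$ now follows from (ii). ∎

## 3. Proof of Theorem A

### 3.1. Convergence of precise representatives

For compact $K\subset\Omega$, put
$$\omega_K(r)=\sup\{s^{1-N}\sigma(B_s(x)):x\in K,\ 0<s\le r\}.$$
The next estimate comes from the classical boxing argument. Compare [PT], where a condition like (3) also appears.

**Lemma 2.** *If $w\in X$ and $0<5r<\operatorname{dist}(K,\partial\Omega)$, then*
$$\int_{K\setminus S_w}|\tilde w|\,d\sigma\le C_N\,\omega_K(5r)\,|Dw|(\Omega)+C_N\,\sigma(K)\,r^{-N}\|w\|_{L^1}.$$

*Proof.* Let $E$ have finite perimeter in $\Omega$. If $|E|\ge\frac12|B_r|$, then $\sigma(K\cap E^1)\le2\sigma(K)|E|/|B_r|$.

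Otherwise, each $x\in K\cap E^1$ has a radius $s<r$ with $|E\cap B_s(x)|=\frac12|B_s|$. The relative isoperimetric inequality gives $s^{N-1}\le C_N|D\chi_E|(B_s(x))$. Choose disjoint balls of this kind whose fivefold enlargements cover $K\cap E^1$. Summing, we obtain
$$\sigma(K\cap E^1)\le C_N\omega_K(5r)|D\chi_E|(\Omega).$$

Apply these bounds to $E=\{|w|>t\}$, note that $\{|\tilde w|>t\}\subset E^1$, and integrate over $t>0$. ∎

Fix $\tau$ and put $m=\mathcal L^N\llcorner\Omega+\sigma-\sigma_\tau$. Then $m(S_u)=0$ for every $u\in X$.

**Lemma 3.** *If $v_n\in Y$ and $v_n\xrightarrow{\tau}u\in X$, then $\tilde v_n\to\tilde u$ in $m$-measure.*

Beck and Lahti [BL] proved a result of this kind for the diffuse part of the variation of a $BV$ function.

*Proof.* If $\tau=1$, then $m$ is finite and absolutely continuous, and the claim is clear.

Let $\tau=*$ and $\varepsilon>0$. By Egorov's theorem there is a compact $K\subset\Omega\setminus\Theta$ with $(\sigma-\sigma_*)(\Omega\setminus K)<\varepsilon$ and $\omega_K(r)\to0$ as $r\to0$. Apply Lemma 2 to $v_n-u$, and let first $n\to\infty$ and then $r\to0$. This gives $\int_K|\tilde v_n-\tilde u|\,d\sigma\to0$. Since $\varepsilon$ is arbitrary, the claim follows. ∎

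Fix $\varphi$, and put $\Psi(x,s)=-\varphi(x)G(x,s)$ and
$$\Lambda(u)=-\int\mathbf B(x,u)\cdot\nabla\varphi\,dx+\int\Psi(x,\tilde u)\,d(\sigma-\sigma_\tau).$$
We can write $\Lambda(u)=\int\Phi(x,\tilde u)\,dm$, where $\Phi$ is continuous in its second variable and $\sup_{|s|\le M}|\Phi(\cdot,s)|\in L^1(m)$ for every $M$. By Lemma 3 and dominated convergence,
$$\Lambda(v_n)\to\Lambda(u)\quad\text{if }v_n\xrightarrow{\tau}u\text{ and }\sup_n\|v_n\|_\infty<\infty.\tag{6}$$
Set $c_I=\int\inf_{s\in I}\Psi(x,s)\,d\sigma_\tau$. By (1) and Lemma 1(iii),
$$F_\varphi(v)=\Lambda(v)+\int\Psi(x,\tilde v)\,d\sigma_\tau\quad(v\in Y),\qquad R^\tau_{\varphi,I}(u)=\Lambda(u)+c_I.\tag{7}$$

### 3.2. Proof of (a)

The inequality $\overline F^{\,\tau}_{\varphi,I}\ge R^\tau_{\varphi,I}$ follows from (6) and (7).

For the converse, fix $\varepsilon>0$. There is a Lipschitz function $\psi:\mathbb R^N\to I$ with
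$$\int\Psi(x,\psi)\,d\sigma_\tau\le c_I+\varepsilon.$$
Indeed, choose a Borel almost-minimizer of $\Psi(x,\cdot)$ with values in a countable dense subset of $I$. Then approximate it $\sigma$-a.e. by $I$-valued Lipschitz functions and use dominated convergence.

Next choose a compact set $K\subset\Omega$ such that
$$\int_{\Omega\setminus K}\max_{s\in I}|\Psi(x,s)|\,d\sigma_\tau<\varepsilon,$$
with $|K|=0$ if $\tau=1$, and with $\mathcal H(K)<\infty$ if $\tau=*$.

There are Lipschitz functions $0\le\zeta_n\le1$ with $\zeta_n=1$ on $K$ and $\zeta_n\xrightarrow{\tau}0$. If $\tau=1$, take $\zeta_n=(1-n\operatorname{dist}(\cdot,K))_+$. If $\tau=*$, cover $K$ by finitely many balls $B_i$ of radii $r_i<1/n$ with $\sum_ir_i^{N-1}\le C_N(\mathcal H(K)+1)$, and take
$$\zeta_n=\max_i\big(1-\operatorname{dist}(\cdot,B_i)/r_i\big)_+.$$
Then $\|\nabla\zeta_n\|_{L^1}\le C$ and $\|\zeta_n\|_{L^1}\le C/n$.

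By smooth approximation and truncation, there are $I$-valued $w_n\in Y$ with $w_n\xrightarrow{*}u$. The functions $v_n=(1-\zeta_n)w_n+\zeta_n\psi$ are $I$-valued, $v_n\xrightarrow{\tau}u$, and $\tilde v_n=\psi$ on $K$. By (6) and (7),
$$\limsup_nF_\varphi(v_n)\le\Lambda(u)+c_I+3\varepsilon.$$
This proves (a). ∎

### 3.3. Proof of (b)

Write $R=\Lambda+c_{\mathbb R}$. Letting $I\uparrow\mathbb R$ in (a), monotone convergence gives $\overline F^{\,\tau}_{\varphi,\mathbb R}\le R$.

Suppose that equality fails at some $u\in X$. Then $c_{\mathbb R}$ is finite, and there are $\delta>0$ and $u_n\in Y$ with
$$u_n\xrightarrow{\tau}u,\qquad F_\varphi(u_n)\le R(u)-\delta.$$
Let $L=\sup_n\|\nabla u_n\|_{L^1}$, which is finite if $\tau=*$. We show that the gain $\delta$ can be transplanted to any other function.

**Claim.** *For each $v\in Y$ there are $v_n\in Y$ with $v_n\to v$ in $L^1$ and*
$$\|\nabla v_n\|_{L^1}\le\|\nabla v\|_{L^1}+10L,\qquad\limsup_nF_\varphi(v_n)\le F_\varphi(v)-\delta.$$

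We use De Giorgi's slicing argument. Fix $M>\|u\|_\infty+\|v\|_\infty$, and take $n$ disjoint open intervals $J\subset(M,2M)$ of length $M/n$. Each of the inequalities
$$\sigma(\{|\tilde u_n|\in J\})\le\frac3n\sigma(\Omega),\qquad\int_{\{|u_n|\in J\}}|\nabla u_n|\,dx\le\frac3n\|\nabla u_n\|_{L^1}\tag{8}$$
fails for at most $n/3$ of these intervals. Hence both hold for one of them, say $J_n$.

Let $\eta_n$ be the continuous function equal to $1$ to the left of $J_n$, equal to $0$ to its right, and affine on $J_n$. Set
$$v_n=u_n+\eta_n(|u_n|)(v-u_n).$$
Then $|v_n-v|\le(|u_n|+M)\chi_{\{|u_n|>M\}}$, which tends to $0$ in $L^1$. By (8),
$$\|\nabla v_n\|_{L^1}\le\|\nabla v\|_{L^1}+L+\frac nM\cdot3M\cdot\frac{3L}n=\|\nabla v\|_{L^1}+10L.$$

We have $\tilde v_n=\tilde v$ where $|\tilde u_n|\le M$, and $\tilde v_n=\tilde u_n$ where $|\tilde u_n|>2M$. Also $|\tilde v_n|\le2M$ where $|\tilde u_n|\le2M$. Lemma 3 and dominated convergence therefore give
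$$\Lambda(v_n)-\Lambda(u_n)=\int_{\{|\tilde u_n|\le2M\}}[\Phi(x,\tilde v_n)-\Phi(x,\tilde u_n)]\,dm\longrightarrow\Lambda(v)-\Lambda(u).\tag{9}$$

Put $\Psi_0=\Psi-\inf_{s\in\mathbb R}\Psi(\cdot,s)\ge0$ and $D(w)=\int\Psi_0(x,\tilde w)\,d\sigma_\tau$. Then $F_\varphi=R+D$ on $Y$. Outside $\{|\tilde u_n|\in J_n\}$, the function $\tilde v_n$ equals either $\tilde v$ or $\tilde u_n$. Therefore
$$D(v_n)\le D(v)+D(u_n)+\int_{\{|\tilde u_n|\in J_n\}}\max_{|s|\le2M}\Psi_0(x,s)\,d\sigma_\tau.$$
The last term tends to $0$ by (8). Together with (9), this yields
$$F_\varphi(v_n)\le F_\varphi(v)+F_\varphi(u_n)-R(u)+o(1),$$
and the Claim follows.

Now let $w\in X$. By (a), there are $w_j\in Y$ with $w_j\xrightarrow{\tau}w$ and $C=\sup_jF_\varphi(w_j)<\infty$. Fix $k\in\mathbb N$. Applying the Claim $k$ times, starting from $w_j$, gives $w_j'\in Y$ with
$$\|w_j'-w_j\|_{L^1}<1/j,\qquad\|\nabla w_j'\|_{L^1}\le\|\nabla w_j\|_{L^1}+10kL,\qquad F_\varphi(w_j')\le C-k\delta/2.$$
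Then $w_j'\xrightarrow{\tau}w$. Since $k$ is arbitrary, $\overline F^{\,\tau}_{\varphi,\mathbb R}(w)=-\infty$. ∎

### 3.4. Proof of (c) and (d)

The condition on $\operatorname{div}b_t$ in (c) says that $f=0$ a.e. with respect to $\sigma_\tau\otimes\mathcal L^1$. Equivalently, $G(x,\cdot)\equiv0$ for $\sigma_\tau$-a.e. $x$. By (a), this is sufficient. It is also necessary, as one sees by taking $u=0$, $I=[-M,M]$ and both $\varphi$ and $-\varphi$ in (a), for all $M$ and $\varphi$.

Under the assumptions of (d) we have $\sigma_*=0$. If $v_n\xrightarrow{*}u$, then (3) and Lemma 2 give
$$\Big|F_\varphi(v_n)-\int\varphi\,d(b(\cdot,u),Du)\Big|\le C\|v_n-u\|_{L^1}+C\int_{\operatorname{supp}\varphi}|\tilde v_n-\tilde u|\,d\sigma\longrightarrow0.$$

Conversely, let $b=A(x)$ with $\operatorname{div}A=\sigma$, and suppose that (3) fails. Then $\sigma(B_{r_n}(x_n))\ge\kappa r_n^{N-1}$ for some $\kappa>0$, $r_n\to0$ and $x_n\to x_0\in\Omega$. Take $\psi\in C_c^\infty(\mathbb R^N)$ with $\psi\ge\chi_{B_1}$, and set
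$$v_n(x)=r_n^{1-N}\psi\big((x-x_n)/r_n\big).\tag{10}$$
Then $v_n\xrightarrow{*}0$. If $\varphi=1$ near $x_0$, then $F_\varphi(v_n)=-\int v_n\,d\sigma\le-\kappa$ for large $n$. So the relaxation differs from the pairing at $u=0$. ∎

**Remark 4.** The second alternative in (b) can occur even when $\sigma=0$. Let $N\ge2$ and $b=te_1$, so that $F_\varphi(v)=-\frac12\int v^2\partial_1\varphi\,dx$. Center the functions (10) at a point where $\partial_1\varphi>0$. Then $\limsup_nF_\varphi(v_n)<0$, and (b) gives $\overline F^{\,*}_{\varphi,\mathbb R}\equiv-\infty$. This field satisfies the hypotheses stated in [CD3]. A growth restriction, such as boundedness of $b$, is therefore needed both there and in (d).

## 4. Proof of Theorem B

**Proposition 5.** *Let $A\in\mathcal{DM}$. If $E_n$ and $E$ have finite perimeter in $\Omega$ and $\chi_{E_n}\to\chi_E$ in $L^1$, then $P_A(E)\le\liminf_nP_A(E_n)$.*

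*Proof.* Let $a_n^\pm$ and $a^\pm$ be the traces of $A$ on $\partial^*E_n$ and $\partial^*E$. Put
$$\nu_n=\min_\pm|a_n^\pm|\,\mathcal H\llcorner\partial^*E_n.$$
We may assume that $P_A(E_n)=\nu_n(\Omega)$ has a finite limit and that $\nu_n\rightharpoonup\nu$ weakly\*. It suffices to prove
$$\nu\ge\min_\pm|a^\pm|\,\mathcal H\llcorner\partial^*E.\tag{11}$$

*Step 1: the set where $a^+a^-\ge0$.* Let $\lambda_n$ be the characteristic function of
$$E_n^1\cup\{x\in\partial^*E_n:|a_n^-|<|a_n^+|\}.$$
By (D1) and (D2),
$$\operatorname{div}(\chi_{E_n}A)=\lambda_n\operatorname{div}A+\rho_n,\qquad|\rho_n|=\nu_n.$$
Along a subsequence, $\lambda_n\rightharpoonup\lambda$ weakly\* in $L^\infty(|\operatorname{div}A|)$ and $\rho_n\rightharpoonup\rho$ weakly\* as measures. We may take $\lambda$ Borel with $0\le\lambda\le1$ everywhere, and we have $|\rho|\le\nu$. In the limit,
$$\operatorname{div}(\chi_EA)=\lambda\operatorname{div}A+\rho.$$
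Restrict this identity to $\partial^*E$. By (D1) and (D2) again,
$$\rho\llcorner\partial^*E=\big[(1-\lambda)a^++\lambda a^-\big]\,\mathcal H\llcorner\partial^*E.$$
This proves (11) on the set where $a^+a^-\ge0$.

*Step 2: the set where $a^+a^-<0$.* Cover $\mathcal H$-almost all of $\partial^*E$ by the boundaries of countably many $C^1$ open sets $U_j\Subset\Omega$, and put $A_j=(2\chi_{U_j}-1)A$.

By (D3), $A_j\in\mathcal{DM}$, and its traces on any rectifiable set have the same moduli as those of $A$. So $A_j$ produces the same measures $\nu_n$ and $\nu$. On $\partial^*E\cap\partial U_j$, the product of its two traces is $-a^+a^-$. Step 1 applied to $A_j$ therefore proves (11) on $\partial U_j\cap\{a^+a^-<0\}$. Taking the union over $j$ completes the proof. ∎

*Proof of Theorem B.* The equality $V_b=\mathcal F$ on $Y$ is Lemma 1(iii).

Let $u_n,u\in X$ with $u_n\to u$ in $L^1$. Pass to a subsequence along which $V_b(u_n)$ tends to its lower limit and $u_n\to u$ a.e. Then $\chi_{\{u_n>t\}}\to\chi_{\{u>t\}}$ in $L^1$ for a.e. $t$. By Proposition 5 and Fatou's lemma,
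$$V_b(u)\le\int_{\mathbb R}\liminf_nP_{b_t}(\{u_n>t\})\,dt\le\liminf_nV_b(u_n).\qquad∎$$

## 5. The planar theorem

### 5.1. A comparison principle for normal traces

We use Smirnov's decomposition theorem [Sm, Theorem C]; see also [PS]. For a Lipschitz curve $\gamma:[0,1]\to\mathbb R^N$, let $[\gamma]$ be the vector measure $\xi\mapsto\int_0^1\xi(\gamma)\cdot\gamma'\,ds$. Then $\operatorname{div}[\gamma]=\delta_{\gamma(0)}-\delta_{\gamma(1)}$.

> Let $T$ be a finite vector measure on $\mathbb R^N$ whose divergence is a finite measure. There are a divergence-free vector measure $T_0$ and a finite positive Borel measure $\pi$ on curves such that
> $$T=T_0+\int[\gamma]\,d\pi,\qquad|T|=|T_0|+\int|[\gamma]|\,d\pi.$$
> The images of $\pi$ under $\gamma\mapsto\gamma(0)$ and $\gamma\mapsto\gamma(1)$ are the positive and negative parts of $\operatorname{div}T$, respectively.

We need two consequences. First, $\gamma(0)\ne\gamma(1)$ for $\pi$-a.e. $\gamma$, because the two image measures are mutually singular.

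Second, let $0\le h\le1$ be a Borel function of the curve, and put $T_h=\int h(\gamma)[\gamma]\,d\pi$. Then $|T_h|+|T-T_h|\le|T|$. The equality case of the Euclidean triangle inequality gives
$$T_h=\rho\,T\quad\text{for some function }0\le\rho\le1.\tag{12}$$

**Proposition 6.** *Let $N=2$. Let $A,Z\in\mathcal{DM}$ satisfy $Z=\theta A$, where $\theta$ is measurable and $|\theta|\le1$. Then on every oriented countably $\mathcal H^1$-rectifiable set $\Sigma\subset\Omega$,*
$$|\operatorname{Tr}^\pm(Z,\Sigma)|\le|\operatorname{Tr}^\pm(A,\Sigma)|\qquad\mathcal H^1\text{-a.e.}$$

*Proof.* By the locality of traces, it suffices to compare the inner traces $z$ and $a$ of $Z$ and $A$ on the boundary of a $C^1$ open set $U\Subset\Omega$.

Suppose that $|z|>|a|$ on a set of positive measure. After replacing $Z$ by $-Z$ if necessary, the set
$$S=\{x\in\partial U:\ a+z>0>a-z\}$$
has positive $\mathcal H^1$-measure. Define
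$$p=\chi_U(A+Z),\qquad q=\chi_U(A-Z),$$
extended by zero to $\mathbb R^2$. Both fields are nonnegative multiples of $A$. By (D2) their divergences are finite measures, and
$$\operatorname{div}p\llcorner S=(a+z)\mathcal H^1\llcorner S,\qquad\operatorname{div}q\llcorner S=-(z-a)\mathcal H^1\llcorner S.$$

*Step 1: extracting parts of $p$ and $q$ with opposite divergences.* Let $\pi_p$ and $\pi_q$ be the measures given by Smirnov's theorem, and let
$$\Gamma_\delta=\{\gamma:|\gamma(1)-\gamma(0)|>\delta\}.$$
On $S$, the image of $\pi_p\llcorner\Gamma_\delta$ under $\gamma\mapsto\gamma(0)$ has a density $\alpha_\delta$ with respect to $\mathcal H^1$. Likewise, the image of $\pi_q\llcorner\Gamma_\delta$ under $\gamma\mapsto\gamma(1)$ has a density $\beta_\delta$ on $S$. As $\delta\downarrow0$ along a sequence,
$$\alpha_\delta\uparrow a+z>0,\qquad\beta_\delta\uparrow z-a>0\qquad\text{a.e. on }S.$$
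Fix $\delta$ such that $w=\min(\alpha_\delta,\beta_\delta)$ is not a.e. zero on $S$.

Around a point in the support of $w\mathcal H^1\llcorner S$, choose an open rectangle $Q$ of diameter less than $\delta$ in which $U$ is the region above a $C^1$ graph. We can arrange that $Q\setminus\overline U$ is connected and that its closure contains $Q\cap\partial U$. The measure
$$\mu=w\,\mathcal H^1\llcorner(S\cap Q)$$
is nonzero. With the convention $0/0=0$, put
$$\hat p=\int_{\Gamma_\delta\cap\{\gamma(0)\in S\cap Q\}}\frac{w}{\alpha_\delta}(\gamma(0))\,[\gamma]\,d\pi_p,\qquad\hat q=\int_{\Gamma_\delta\cap\{\gamma(1)\in S\cap Q\}}\frac{w}{\beta_\delta}(\gamma(1))\,[\gamma]\,d\pi_q.$$
By (12), $\hat p$ and $\hat q$ are bounded nonnegative multiples of $A$, and they vanish outside $U$. Each curve in these integrals has its other endpoint outside $Q$. Hence
$$\operatorname{div}\hat p=\mu,\qquad\operatorname{div}\hat q=-\mu\qquad\text{in }Q.\tag{13}$$

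*Step 2: the stream function.* By (13), $\hat p+\hat q$ is bounded and divergence-free in $Q$. So there is a Lipschitz function $H$ on $Q$ with
$$\hat p+\hat q=\nabla^\perp H=(-\partial_2H,\partial_1H).$$
The function $H$ is constant on $Q\setminus\overline U$, and we normalize this constant to be $0$. By continuity, $H=0$ on $Q\cap\partial U$, and hence $\mu$-a.e.

Since $\hat p$ and $\hat q$ point in the same direction, $\hat p=\kappa\nabla^\perp H$ for some function $0\le\kappa\le1$. Consequently
$$\hat p\cdot\nabla H=0\ \text{ a.e. in }Q,\qquad\hat p=0\ \text{ a.e. on }\{H=0\}.$$
Let $\phi\in C_c^1(Q)$. We test the first equation in (13) with $\phi\,(1-k|H|)_+$. Lipschitz test functions are allowed by mollification, because $\hat p$ is bounded. Letting $k\to\infty$, we obtain
$$\int\phi\,d\mu=-\int_Q(1-k|H|)_+\,\hat p\cdot\nabla\phi\,dx\longrightarrow-\int_{\{H=0\}}\hat p\cdot\nabla\phi\,dx=0.$$
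Thus $\mu=0$, a contradiction. ∎

### 5.2. Proof of Theorem C

Let $\overline{\mathcal F}(u)$ denote the infimum in the statement. Theorem B gives $\overline{\mathcal F}(u)\ge V_b(u)$.

*Step 1: the upper bound for $b=A(x)$.* We argue by duality, in the spirit of Bouchitté and Dal Maso [BD]. Extend $\mathcal F$ by $+\infty$ to $L^1(\Omega)\setminus Y$. This extension is nonnegative, convex and positively homogeneous. Its lower semicontinuous envelope is therefore
$$\overline{\mathcal F}(u)=\sup\Big\{\int hu\,dx:\ h\in L^\infty(\Omega),\ \int hv\,dx\le\|A\cdot\nabla v\|_{L^1}\ \text{ for all }v\in Y\Big\}.$$

Fix such an $h$. The map $A\cdot\nabla v\mapsto\int hv\,dx$ is a well-defined linear functional of norm at most $1$ on a subspace of $L^1(\Omega)$. By the Hahn–Banach theorem there is a measurable $\theta$ with $|\theta|\le1$ such that $Z=\theta A$ satisfies
$$\int hv\,dx=\int Z\cdot\nabla v\,dx\qquad\text{for all }v\in Y.$$
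In particular $\operatorname{div}Z=-h\in L^\infty(\Omega)$.

Take $v_n\in Y$ with $v_n\to u$ in $L^1$ and $\|\nabla v_n\|_{L^1}\to|Du|(\Omega)$. Then $Z\cdot\nabla v_n=\operatorname{div}(v_nZ)+hv_n$ converges to $(Z,Du)$ in distributions. For $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$, it follows that
$$\int hu\,dx=\lim_n\int Z\cdot\nabla v_n\,dx\le\int\phi\,d(Z,Du)+\|Z\|_\infty\int(1-\phi)\,d|Du|.$$
Letting $\phi\uparrow1$ gives $\int hu\,dx\le(Z,Du)(\Omega)$.

By (D1), the two traces of $Z$ on any rectifiable set coincide. By Proposition 6, their common modulus is at most the modulus of *each* trace of $A$. Lemma 1(i) now gives
$$\int hu\,dx\le(Z,Du)(\Omega)\le\int_{\mathbb R}P_A(\{u>t\})\,dt=V_A(u).$$
Taking the supremum over $h$ proves the upper bound.

*Step 2: the upper bound for $b=g(t)A(x)$.* Let $\varepsilon>0$ and $\beta(s)=\int_0^s(|g(t)|+\varepsilon)\,dt$. By Step 1 there are $w_n\in Y$ with $w_n\to\beta(u)$ in $L^1$ and
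$$\int|A\cdot\nabla w_n|\,dx\to V_A(\beta(u))=\int_{\mathbb R}\beta'(t)P_A(\{u>t\})\,dt=V_b(u)+\varepsilon V_A(u).$$
Since $\beta^{-1}$ is Lipschitz, the functions $v_n=\beta^{-1}(w_n)\in Y$ converge to $u$ in $L^1$. Moreover $\mathcal F(v_n)\le\int|A\cdot\nabla w_n|\,dx$. Letting $\varepsilon\to0$ gives $\overline{\mathcal F}(u)\le V_b(u)$.

*Step 3: control of precise values.* By a diagonal argument there is a recovery sequence, that is, $v_n\in Y$ with $v_n\to u$ in $L^1$ and $\mathcal F(v_n)\to V_b(u)$. Let $w\in Y$ with $w\ge u$. Then
$$\mathcal F(v_n\wedge w)+\mathcal F(v_n\vee w)=\mathcal F(v_n)+\mathcal F(w).$$
Since $v_n\vee w\to w$ in $L^1$, Theorem B gives $\liminf_n\mathcal F(v_n\vee w)\ge\mathcal F(w)$. Hence $v_n\wedge w$ is again a recovery sequence. The same argument applies to an obstacle below $u$.

By the one-sided approximation theorem for $BV$ functions ([CDLP]; see also [SS]), there are $\underline w_k,\overline w_k\in W^{1,1}(\Omega)$ with $\underline w_k\le u\le\overline w_k$ whose precise representatives converge $\mathcal H^1$-a.e. to $u^-$ and $u^+$, respectively. Truncate them at $\pm\|u\|_\infty$. By the preceding paragraph, for each $k$ there is $v_k'\in Y$ with
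$$\underline w_k\le v_k'\le\overline w_k,\qquad\|v_k'-u\|_{L^1}<1/k,\qquad\mathcal F(v_k')<V_b(u)+1/k.$$
This sequence attains the infimum and satisfies (4). ∎

## 6. Proof of Theorem D

**(a)** The construction is a version of Depauw's mixing example [De] built from shears. It suffices to treat $N=3$, since one can add dummy variables. Write $x=(y,z)\in\mathbb R^2\times\mathbb R$.

Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. Define
$$r_k(y)=(-1)^{\lfloor2^ky_{i(k)}\rfloor}\quad(k\ge0),\qquad c_k(y)=\chi_{\{r_{k-1}\ne r_{k+1}\}}(y)\,e_{i(k)}\quad(k\ge1).$$
The functions $c_k$ and $r_{k\pm1}$ depend only on the coordinate $y_{i(k+1)}$. On the slab $2^{-k}\le z<2^{1-k}$, set
$$c(y,z)=c_k(y),\qquad w(y,z)=r_{k+1}(y)\,r_k\big(y-(z-2^{-k})c_k(y)\big).$$
For $-1<z<0$, set $c(y,z)=-c(y,-z)$ and $w(y,z)=w(y,-z)$. Finally let
$$Z=(c,1),\qquad A=wZ.$$
We have $|w|=1$ a.e. Since $\operatorname{div}_yc(\cdot,z)=0$ for every $z\neq0$, the field $Z$ is divergence-free.

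Inside the $k$-th slab, $A$ is divergence-free. Indeed, on each plane $\{y_{i(k+1)}=\text{const}\}$, $Z$ is a constant tangent vector and $w$ is constant in its direction.

At the bottom of this slab $w=r_kr_{k+1}$. Translation by $2^{-k}e_{i(k)}$ reverses the sign of $r_k$, so at the top $w=r_{k-1}r_k$. The normal components of $A$ therefore match across consecutive slabs. For $\phi\in C_c^\infty(\Omega)$ we get
$$\int_{\{z>2^{-k}\}}A\cdot\nabla\phi\,dx=-\int r_k(y)r_{k+1}(y)\,\phi(y,2^{-k})\,dy\longrightarrow0,$$
because $r_kr_{k+1}\rightharpoonup0$ weakly\* in $L^\infty$. Thus $\operatorname{div}(uA)=0$, and by reflection $\operatorname{div}((1-u)A)=0$. It follows that $\operatorname{div}A=0$ and $(A,Du)=0$.

On the other hand, $|A\cdot\xi|=|Z\cdot\xi|$ for all $\xi$. If $v_n\to u$ in $L^1$ and $0\le\phi\le1$, then
$$\mathcal F(v_n)\ge\int\phi\,Z\cdot\nabla v_n\,dx=-\int v_nZ\cdot\nabla\phi\,dx\longrightarrow-\int_{\{z>0\}}Z\cdot\nabla\phi\,dx=\int\phi(y,0)\,dy.$$
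Letting $\phi\uparrow1$ proves (a). Since $Z=wA$, this example also shows that Proposition 6 fails for $N\ge3$.

**(b)** For each $k\ge1$, use Vitali's theorem to fill $\Omega\cap\{2^{-k}<|x_2|<2^{1-k}\}$, up to a null set, with disjoint open rhombi
$$\{x:|x_1-\bar x_1|+|x_2-\bar x_2|/k<r\}.$$
On each rhombus put $H=r-|x_1-\bar x_1|-|x_2-\bar x_2|/k$, and put $H=0$ elsewhere.

Both $H$ and $uH$ are suprema of $\sqrt2$-Lipschitz tent functions, so both are Lipschitz. Hence $A=\nabla^\perp H$ and $uA=\nabla^\perp(uH)$ are bounded and divergence-free, and $(A,Du)=0$.

Almost everywhere on $\Omega_k=\Omega\cap\{|x_2|<2^{1-k}\}$ we have $|A\cdot\xi|\ge|\xi_2|-|\xi_1|/k$. If $v_n\to u$ in $L^1$ and $\|\nabla v_n\|_{L^1}\le C$, then
$$\liminf_n\mathcal F(v_n)\ge|D_2u|(\Omega_k)-C/k=2-C/k.$$
Letting $k\to\infty$ proves (b).

**(c)** Let $b(x,t)=(2t-1)_+e_2$ for $x_2>0$, and $b(x,t)=(1-2t)_+e_2$ for $x_2\le0$. Then (H1) and (H2) hold with $\sigma=\mathcal H^1\llcorner(\Omega\cap\{x_2=0\})$. For each $t$, one of the traces of $b_t$ on $\{x_2=0\}$ vanishes. Hence $V_b(u)=0$.

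Let $v_n\to u$ in $L^1$. Pass to a subsequence that realizes the lower limit of $\mathcal F(v_n)$ and converges a.e. On almost every vertical segment, the $v_n$ are absolutely continuous and converge a.e. to $u$. If $v_n(x_1,0)\ge\frac12$, then $v_n$ passes from $o(1)$ to $\frac12$ in the lower half of the segment. Otherwise it passes from $\frac12$ to $1-o(1)$ in the upper half. In either case the segment contributes at least $\frac14-o(1)$. Fatou's lemma gives $\liminf_n\mathcal F(v_n)\ge\frac12$. ∎

## References

[ACM] L. Ambrosio, G. Crippa, S. Maniglia, *Traces and fine properties of a BD class of vector fields and applications*, Ann. Fac. Sci. Toulouse Math. 14 (2005), 527–561.

[ADF] M. Amar, V. De Cicco, N. Fusco, *Lower semicontinuity and relaxation results in BV for integral functionals with BV integrands*, ESAIM Control Optim. Calc. Var. 14 (2008), 456–477.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

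[An] G. Anzellotti, *Pairings between measures and bounded functions and compensated compactness*, Ann. Mat. Pura Appl. 135 (1983), 293–318.

[BD] G. Bouchitté, G. Dal Maso, *Integral representation and relaxation of convex local functionals on BV(Ω)*, Ann. Scuola Norm. Sup. Pisa 20 (1993), 483–533.

[BL] L. Beck, P. Lahti, *A note on the weak\* and pointwise convergence of BV functions*, arXiv:2009.09889.

[CD1] G. Crasta, V. De Cicco, *Anzellotti's pairing theory and the Gauss–Green theorem*, Adv. Math. 343 (2019), 935–970.

[CD2] G. Crasta, V. De Cicco, *An extension of the pairing theory between divergence-measure fields and BV functions*, J. Funct. Anal. 276 (2019), 2605–2635.

[CD3] G. Crasta, V. De Cicco, *On the variational nature of the Anzellotti pairing*, arXiv:2207.06469.

[CDLP] M. Carriero, G. Dal Maso, A. Leaci, E. Pascali, *Relaxation of the nonparametric Plateau problem with an obstacle*, J. Math. Pures Appl. 67 (1988), 359–396.

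[CDM] G. Crasta, V. De Cicco, A. Malusa, *On the divergence of the composition of irregular fields with BV functions*, arXiv:2604.14033 (2026).

[CF] G.-Q. Chen, H. Frid, *Divergence-measure fields and hyperbolic conservation laws*, Arch. Ration. Mech. Anal. 147 (1999), 89–118.

[De] N. Depauw, *Non unicité des solutions bornées pour un champ de vecteurs BV en dehors d'un hyperplan*, C. R. Math. Acad. Sci. Paris 337 (2003), 249–252.

[DL] V. De Cicco, G. Leoni, *A chain rule in $L^1(\operatorname{div};\Omega)$ and its applications to lower semicontinuity*, Calc. Var. Partial Differential Equations 19 (2004), 23–51.

[PS] E. Paolini, E. Stepanov, *Decomposition of acyclic normal currents in a metric space*, J. Funct. Anal. 262 (2012), 3358–3390.

[PT] N. C. Phuc, M. Torres, *Characterizations of the existence and removable singularities of divergence-measure vector fields*, Indiana Univ. Math. J. 57 (2008), 1573–1597.

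[Sm] S. K. Smirnov, *Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows*, St. Petersburg Math. J. 5 (1994), 841–867.

[SS] C. Scheven, T. Schmidt, *BV supersolutions to equations of 1-Laplace and minimal surface type*, J. Differential Equations 261 (2016), 1904–1932.
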